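\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Condensation and ageing beyond the multicritical point of the bosonic pair-contact process with long-range transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The critical bosonic pair-contact process with L\'evy flights of index $\eta$ is known to age up to a multicritical point $\alpha_C$, beyond which its variance grows exponentially. The rest of the critical line is analysed here through the occupation probabilities. Condensation is shown to set in at the weak-to-strong disorder transition $\alpha_*\geq\alpha_C$ of a directed polymer. For every $\alpha>\alpha_*$, the fraction of occupied sites decays algebraically although the mean density is conserved, and its exact asymptotics is derived in all dimensions $d$. For $d>\eta$, the response of the occupancy obeys dynamical scaling with the autoresponse exponent $\lambda_R=d+2\eta$, and its full space-time scaling function is found. Diffusive transport is included as the case $\eta=2$.
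\end{abstract}

\section{Introduction}

A many-body system ages when its relaxation is slow, is not invariant under time translations and obeys dynamical scaling. A standard probe is the response at time $t$ to a perturbation at an earlier time $s$. When $s$ and $t-s$ are large, one expects
\begin{equation}\label{scal}
R(t,s;0)=s^{-1-a}f_R(t/s),\qquad f_R(y)\sim y^{-\lambda_R/z}\quad(y\to\infty),
\end{equation}
where $z$ is the dynamical exponent.

The bosonic pair-contact process is one of the few models without detailed balance in which (\ref{scal}) can be tested exactly. On its critical line, the mean density is conserved and the equations for the two-point functions close \cite{PS}. Its ageing was worked out by Baumann {\it et al.} \cite{BHPR} for diffusion, and by Durang and Henkel \cite{DH} for L\'evy flights of index $\eta$ (the BPCPL). Scaling was found for $d>\eta$, as long as the reduced reaction rate $\alpha$ does not exceed a multicritical value $\alpha_C$. For $\alpha>\alpha_C$, the variance grows exponentially. This was read as the onset of clustering and the end of dynamical scaling. Later treatments also rest on the two-point functions \cite{HD,HS}.

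There are two reasons to look again at the region $\alpha>\alpha_C$.
\begin{enumerate}
\item A divergent variance may come from very rare sites. For branching walks with a quadratic branching rate, Birkner \cite{Bir} gave a sufficient condition for persistence which can hold when the variance is infinite. Such an intermediate phase also occurs in the parabolic Anderson model \cite{GdH,BGdH,BS}. A sufficient condition does not locate the transition, however, and says nothing about the condensed phase.
\item An isolated particle cannot react. A dilute gas must therefore remain even when nearly all the mass sits in a few clusters. The moments of the density do not detect this gas, but the occupation probabilities do.
\end{enumerate}
We determine the condensation threshold, the decay of the gas and, for $d>\eta$, its two-time response. To our knowledge these results are new even for diffusive transport.

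The model is the following. Particles on $\mathbb{Z}^d$ jump by $r\ne0$ at rate $p(r)$, where $p$ is a symmetric irreducible probability distribution with
\[
\omega(q):=\sum_rp(r)(1-\cos q\cdot r)\simeq c_0|q|^\eta\quad(q\to0),\qquad 0<\eta\leq2 .
\]
This covers the flights of \cite{DH} and nearest-neighbour hopping. Each ordered pair of particles on one site reacts according to
\[
2A\to(2+k)A\ \text{ with rate }\mu,\qquad 2A\to A\ \text{ with rate }\lambda ,
\]
with $k\geq1$. We work on the critical line $\lambda=k\mu$ and start from a Poisson state of density $\rho_0>0$. As in \cite{DH},
\[
\alpha=\frac{\mu k(k+1)}2,\qquad \frac1{\alpha_C}=\int_0^\infty\!p_t(0)\,\D t ,
\]
where $p_t(r)\leq p_t(0)\simeq B_0t^{-d/\eta}$ is the free propagator. Thus $\alpha_C=0$ for $d\leq\eta$.

Our observables are the {\em occupied fraction} $\nu(t)=\PP(n_t(0)\geq1)$ and its {\em response} $R(t,s;r)$. The latter is the increase of $\nu(t)$ caused by adding one particle at site $r$ at time $s$.

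Section~2 replaces the master equation by a Langevin equation. Section~3 gives the phase diagram, the exponents and the scaling function. The decay of $\nu$ is bounded in section~4, the exact asymptotics for $d>\eta$ is derived in section~5, and we conclude in section~6. Appendix~A treats the directed polymer and appendix~B the case $d\leq\eta$. Throughout, $c$ and $C$ are positive constants which may change from line to line. They depend neither on time nor on the initial value of the Langevin equation.

\section{Equations of motion}

The total particle number of a finite system is a martingale with finite variance. The dynamics preserves the order of configurations, so the infinite system is the increasing limit of finite ones. The formulas below pass to this limit by bounded convergence.

For $u:\mathbb{Z}^d\to[0,1]$, put $v=1-u$ and $v^n=\prod_xv(x)^{n(x)}$. Let $\Delta u=p*u-u$. On the function $v^n$, the generator of the particle system acts as
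$\sum_x\bigl[\Delta u(x)\,\partial_{u(x)}+g(u(x))\,\partial^2_{u(x)}\bigr]$, where
\begin{equation}\label{g}
g(u)=\mu(v^{k+2}-v^2)+\lambda(v-v^2)=\mu\sum_{i=1}^k(uv-uv^{i+1})=:u^2h(u).
\end{equation}
Here $h$ is a polynomial with $h(0)=\alpha$ and $\mu kv\leq h\leq\alpha$. The operator generates the It\^o equation
\begin{equation}\label{sde}
\D u_t(x)=\Delta u_t(x)\,\D t+\sqrt{2g(u_t(x))}\,\D B_t(x),
\end{equation}
with independent Brownian motions $B(x)$, whose filtration we call $\F_t$. It has a unique strong solution with values in $[0,1]$ \cite{SS}.

The action of the generator on $v^n$ is bounded by $C(\sum_xn(x))^2$. Differentiating $\E\,v_\tau^{n_{t-\tau}}$ in $\tau$ therefore gives $\E\,v_0^{n_t}=\E\,v_t^{n_0}$. Moment dualities of this type are well known, see \cite{AT,BP}. Averaging over the Poisson state,
\begin{equation}\label{dual}
\E\,v_0^{n_t}=\E\,e^{-\rho_0M_t},\qquad M_t:=\sum_xu_t(x).
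\end{equation}
In particular, with $u_0=\delta_0$ and the Markov property for the second formula,
\begin{equation}\label{obs}
\nu(t)=\E\bigl[1-e^{-\rho_0M_t}\bigr],\qquad R(t,s;r)=\E\bigl[u_{t-s}(r)\,e^{-\rho_0M_t}\bigr].
\end{equation}

We have $\E u_t=p_t*u_0$. The mass $M_t$ is a martingale with finite moments and quadratic variation $\D[M]_t=2G_t\,\D t$, where $G_t=\sum_xg(u_t(x))\leq\alpha M_t$. The mild form of (\ref{sde}) gives
\begin{equation}\label{two}
\E\sum_xu_t(x)u_t(x+y)=I_t(y)+2\int_0^tp_{2(t-\tau)}(y)\,\E G_\tau\,\D\tau,
\end{equation}
where the contribution of the initial data satisfies $0\leq I_t(y)\leq M_0^2\,p_{2t}(0)$.

We shall also need the equation of motion of $u(x)v^\xi$, for a finite configuration $\xi$. By (\ref{g}), the cross term in It\^o's formula is
\[
-2g(u(x))\,\xi(x)\,v^{\xi-\delta_x}=u(x)\cdot2\mu\,\xi(x)\sum_{i=1}^k\bigl(v^{\xi+i\delta_x}-v^\xi\bigr).
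\]
So let $X_t$ be a free walker. Let $\xi_t$ be a BPCPL in which, for each $i=1,\dots,k$, a further $i$ particles are created at $X_t$ with rate $2\mu\,\xi_t(X_t)$. The argument which gave (\ref{dual}) now gives
\begin{equation}\label{dual2}
\E\bigl[u_t(X_0)\,v_t^{\xi_0}\bigr]=\E\bigl[u_0(X_t)\,v_0^{\xi_t}\bigr].
\end{equation}
The walker plays a role similar to that of the marked ancestral line in \cite{Bir}. Define
\begin{equation}\label{kappa}
\pi_j=\PP\Bigl(\sup_t\xi_t(X_t)<\infty\Bigm|\xi_0=j\delta_{X_0}\Bigr),\qquad
\kappa=\mu\sum_{i=1}^k(\pi_1-\pi_{i+1}).
\end{equation}
The process $\xi$ is also order-preserving, so $\kappa\geq0$.

For small $u$, eq.~(\ref{sde}) becomes the parabolic Anderson model
\begin{equation}\label{pam}
\D w_t(x)=\Delta w_t(x)\,\D t+\sqrt{2\alpha}\,w_t(x)\,\D B_t(x),\qquad w_0=\delta_0 .
\end{equation}
Its mass $W_t=\sum_xw_t(x)$ is the partition function of a directed polymer. It has the same law as the value at one site of the solution with flat initial data. By \cite{GdH}, there is a threshold $\alpha_*\geq\alpha_C$ such that $W_t$ is uniformly integrable for $\alpha<\alpha_*$ (weak disorder) and $W_t\to0$ for $\alpha>\alpha_*$ (strong disorder). Moreover, $\alpha_*=0$ for $d\leq\eta$.

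Fix $\gamma_0$ and $\gamma$ with $d/(d+\eta/2)<\gamma_0<\gamma<1$. Since $\E|X_t-X_0|^{\eta/2}\leq Ct$, H\"older's inequality gives
\begin{equation}\label{pg}
\sum_xp_t(x)^{\gamma}\leq\sum_xp_t(x)^{\gamma_0}\leq C(1+t).
\end{equation}

\begin{lemma}\label{poly}
The threshold $\alpha_*$ is finite. For each $\alpha>\alpha_*$, there is a time $T$ with
\begin{equation}\label{frac}
\E\sum_xw_T(x)^\gamma<1 .
\end{equation}
If $\alpha_*>\alpha_C$, then $W_t$ is also uniformly integrable at $\alpha=\alpha_*$.
\end{lemma}

For polymers in discrete time, this is due to Junk and Lacoin \cite{JL}. Appendix~A adapts their argument to (\ref{pam}).

\section{Exact solution}

\subsection{Phase diagram}

Let $\Gamma_t=\int_0^tp_{2\tau}(0)\,\D\tau$ and $m_t=t/\Gamma_t\geq1$. The function $m_t$ increases and $m_t/t$ decreases. For large $t$, $m_t$ is asymptotically proportional to $t$, $t/\ln t$ or $t^{d/\eta}$, for $d>\eta$, $d=\eta$ or $d<\eta$, respectively.

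\begin{theorem}\label{T1}
{\rm (i)} Let $\alpha<\alpha_*$, or $\alpha=\alpha_*>\alpha_C$. Then $n_t$ converges in law to a state of mean density $\rho_0$. For some $A>0$,
\[
\sum_r\bigl|R(t,s;r)-A\,p_{t-s}(r)\bigr|\to0\qquad(t-s\to\infty).
\]
{\rm (ii)} Let $\alpha>\alpha_*$. Then $c/m_t\leq\nu(t)\leq C/m_t$ for $t\geq1$.
\end{theorem}

Condensation thus sets in at $\alpha_*$, whatever the values of $\rho_0$ and $k$. It is known that $\alpha_*>\alpha_C$ for $d>2\eta$ \cite{BGdH}, and for nearest-neighbour hopping in every $d\geq3$ \cite{BS}. In these cases, the system stays homogeneous on a whole interval where its variance diverges exponentially.

\begin{proof}[Proof of {\rm (i)}]
We use a comparison of diffusions in the spirit of \cite{CFG}. Take $u_0$ with finite support. Let $w'$ solve (\ref{pam}) from $u_0$, driven by the Brownian motions
\[
\sqrt{h(u)/\alpha}\,\D B+\sqrt{1-h(u)/\alpha}\,\D B',
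\]
where $B'$ is independent of $B$. Both $\E[w'_t|B]$ and $u_t$ solve the linear equation $\D f=\Delta f\,\D t+\sqrt{2h(u)}\,f\,\D B$, so they are equal. Hence $M_t$ is a conditional expectation of the mass of $w'_t$, and it converges in $L^1$.

By (\ref{dual}) and $\E n_t(0)=\rho_0$, the law of $n_t$ converges. For $u_0=\eps\delta_0$, Jensen's inequality gives
\[
\eps\,\E n_\infty(0)\geq\E\bigl[1-e^{-\rho_0M_\infty}\bigr]\geq\E\bigl[1-e^{-\rho_0\eps W_\infty}\bigr]=\eps\rho_0+o(\eps).
\]
With Fatou's lemma, $\E n_\infty(0)=\rho_0$.

In (\ref{obs}), replace $e^{-\rho_0M_t}$ by $e^{-\rho_0M_T}$. By uniform integrability, the error summed over $r$ is small for large $T$, uniformly in $t-s\geq T$. What remains is $\E[(p_{t-s-T}*u_T)(r)\,e^{-\rho_0M_T}]$. For fixed $T$ and $y$, we have $\|p_{\tau-T}(\cdot-y)-p_\tau\|_1\to0$ as $\tau\to\infty$. The claim follows with $A=\E[M_\infty e^{-\rho_0M_\infty}]$.
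\end{proof}

Part (ii) is proved in section~4.

\subsection{Ageing exponents and scaling functions}

Let $\nu_{\rm c}(t)$ be the density of instantly coalescing walkers with jump rates $p$, started from the sites occupied in $n_0$.

\begin{theorem}\label{T2}
Let $\alpha>\alpha_*$ and $t\to\infty$.

{\rm (i)} If $d>\eta$, the constant (\ref{kappa}) is positive, and
\[
\nu(t)\simeq\frac1{\kappa t},\qquad\PP(n_t(0)\geq2)=o(1/t).
\]

{\rm (ii)} If $d\leq\eta$, then $\nu(t)\simeq\nu_{\rm c}(t)$.
\end{theorem}

\begin{theorem}\label{T3}
Let $d>\eta$ and $\alpha>\alpha_*$. As $s\to\infty$ with $t/s>1$ fixed,
\begin{equation}\label{main}
R(t,s;r)=\Bigl(\frac st\Bigr)^2p_{t-s}(r)+o(s^{-d/\eta}),
\end{equation}
uniformly in $r$.
\end{theorem}

The resulting exponents are compared with the earlier ones in table~\ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|ccc|c|}\hline
 & $z$ & $a$ & $\lambda_R$ & $f_R(y)$\\ \hline
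density, $\alpha\leq\alpha_C$ \cite{DH} & $\eta$ & $d/\eta-1$ & $d$ & $(y-1)^{-d/\eta}$\\
occupancy, $\alpha>\alpha_*$ & $\eta$ & $d/\eta-1$ & $d+2\eta$ & $y^{-2}(y-1)^{-d/\eta}$\\ \hline
\end{tabular}
\end{center}
\caption{Exponents and scaling functions of the response for $d>\eta$, up to the factor $B_0$.\label{tab}}
\end{table}

We add three comments.
\begin{itemize}
\item The condensed phase ages in the full sense. The response of the density depends on $t-s$ only, whereas (\ref{main}) breaks time-translation invariance. Its leading term contains neither $\alpha$, $k$ nor $\rho_0$.
\item Almost all occupied sites hold one particle when $d>\eta$, while the conserved mass escapes to sites of diverging occupation. Eq.~(\ref{main}) is the linear response of the rate equation $\partial_t\nu=\Delta\nu-\kappa\nu^2$, so $\kappa$ acts as an effective coagulation rate. For nearest-neighbour hopping and any $\alpha>0$, Theorem~\ref{T2}(ii) and \cite{BG} give $\nu\simeq(\pi t)^{-1/2}$ in $d=1$ and $\nu\simeq\ln t/(\pi t)$ in $d=2$.
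\item Local scale-invariance predicts $f_R(y)\propto y^{1+a'-\lambda_R/z}(y-1)^{-1-a'}$ \cite{Hen,DH}. Our result has this form with $a'=a$. It also tests the first factor, whose exponent is zero in \cite{DH} and $-2$ here.
\end{itemize}

\section{Decay of the occupied fraction}

From now on $\alpha>\alpha_*$. Put $V_t=\sum_xu_t(x)^\gamma\geq M_t$, and assume $V_0<\infty$. We first show that the mass of $u_t$ cannot spread into a thin layer, on which the noise would be ineffective.

\begin{lemma}\label{dust}
$\E V_t\leq CM_0+Ce^{-ct}V_0$.
\end{lemma}

\begin{proof}
Write $u_t=\sum_yu_0(y)f^y_t$, where $f^y$ solves $\D f=\Delta f\,\D t+\sqrt{2h(u)}\,f\,\D B$ from $\delta_y$. Then
\begin{equation}\label{sub}
V_t\leq\sum_yu_0(y)^\gamma\sum_xf_t^y(x)^\gamma,\qquad \E f_t^y(x)^\gamma\leq p_t(x-y)^\gamma .
\end{equation}
Take $T$ from (\ref{frac}). By (\ref{pg}), $\E V_t\leq CV_0$ for $t\leq T$.

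Let $w^y$ solve (\ref{pam}) from $\delta_y$ with the same noise, and put $e(t)=\E\|f_t^y-w_t^y\|_2^2$. Since $(\sqrt\alpha-\sqrt{h(u)})^2\leq Cu$, It\^o's formula gives
\[
e'(t)\leq4\alpha\,e(t)+C\sum_x\E\bigl[w_t^y(x)^2u_t(x)\bigr].
\]
The Feynman--Kac formula gives $\E w^y_t(x)^4\leq Cp_t(x-y)^4$ for $t\leq T$. By the Cauchy--Schwarz inequality, the last sum is at most $C\,(p_{2t}*u_0)(y)^{1/2}$. Hence $e(T)\leq C\bar u(y)^{1/2}$, where $\bar u=\int_0^Tp_{2t}*u_0\,\D t$. Furthermore,
\[
\E\sum_xf_T^y(x)^\gamma\leq\E\sum_xw_T(x)^\gamma+\sum_x\min\bigl(e(T)^{\gamma/2},(2p_T(x))^\gamma\bigr).
\]
So there are $\eps>0$ and $\vartheta<1$ such that the left side is at most $\vartheta$ whenever $\bar u(y)\leq\eps$.

At most $TM_0/\eps$ sites have $\bar u(y)>\eps$, and each contributes at most $C$ to the mean of (\ref{sub}). Thus $\E V_T\leq\vartheta V_0+CM_0$. We iterate this, using $\E M_t=M_0$.
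\end{proof}

\begin{lemma}\label{apriori}
$\E[1-e^{-\rho_0M_t}]\leq C(M_0+e^{-ct}V_0)/m_t$.
\end{lemma}

\begin{proof}
{\em Moments of the mass.} Integrate (\ref{two}) with $y=0$ over $[0,2S]$ and use $u^2\leq u$. This gives
\begin{equation}\label{var}
{\rm Var}\,M_S=\E[M]_S\leq2m_SM_0 .
\end{equation}
Since $u\leq u^2/\eps+\eps^{1-\gamma}u^\gamma$, Lemma~\ref{dust} with a small $\eps$ implies $\E\|u_t\|_2^2\geq cM_0-Ce^{-ct}V_0$. Now integrate (\ref{two}) over $[0,S]$, keeping only $[S/2,S]$ on the left. We find
\begin{equation}\label{low}
\E M_S^2\geq m_S\bigl(c_1M_0-Ce^{-cS}V_0\bigr),\qquad c_1>0 .
\end{equation}
By (\ref{var}) and the Markov property,
\[
\E[M]_S^2=2\E\int_0^S\bigl([M]_S-[M]_\tau\bigr)\D[M]_\tau\leq4m_S\,\E\int_0^SM_\tau\,\D[M]_\tau\leq\tfrac43m_S\,\E M_S^3 .
\]
The Burkholder and Cauchy--Schwarz inequalities then give $\E M_S^3\leq CM_0^3+Cm_S(M_0\E M_S^3)^{1/2}$. Hence
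\begin{equation}\label{third}
\E M_S^3\leq CM_0(M_0+m_S)^2 .
\end{equation}

{\em One step of a recursion.} For small $\theta$, define $S=S(\theta)$ by $\theta m_S=3/c_1$, and put $Z=\theta M_S$. Suppose that $\theta M_0\leq2$. By (\ref{low}) and (\ref{third}), there is a constant $\beta\in(0,\frac12]$ with
\[
\E(Z^2-Z)\geq2\theta M_0-C\theta e^{-cS}V_0,\qquad\E Z^3\leq\theta M_0/\beta .
\]
For $Z\geq0$ one has $(Z-1)_+\geq\beta(Z^2-Z)-\beta^2Z^3$, as is seen by treating $Z\leq1/\beta$ and $Z>1/\beta$ separately. Therefore
\[
\E\min(1,Z)\leq(1-\beta)\theta M_0+C\theta e^{-cS}V_0 .
\]
Let $Y=M+\eps V$ and use Lemma~\ref{dust}. Choosing first $\eps$ and then $\theta_0$ small enough, we obtain for $\theta\leq\theta_0$
\begin{equation}\label{step}
\E\min(1,\theta Y_{S(\theta)})\leq\min\bigl(1,(1-\beta/2)\,\theta Y_0\bigr).
\end{equation}
If $\theta M_0>2$, the right side equals one and (\ref{step}) is trivial.

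{\em Iteration.} Put $\theta_j=(1-\beta/2)^j\theta_0$ and $t_j=\sum_{i<j}S(\theta_i)$. The Markov property and (\ref{step}) give $\E\min(1,\theta_0Y_{t_j})\leq\theta_jY_0$. Since $m_t/t$ decreases, the $S(\theta_j)$ grow at least geometrically. Hence $t_{j+1}\leq CS(\theta_j)$ and $m_{t_{j+1}}\leq C/\theta_j$.

The process $1-e^{-\rho_0M_t}$ is a supermartingale, and it is bounded by $C\min(1,\theta_0Y_t)$. Its mean is thus at most $CV_0/m_t$ for all $t$. We apply this bound from time $t/2$ onwards and use Lemma~\ref{dust} once more.
\end{proof}

With $u_0=\delta_0$, this is the upper bound in Theorem~\ref{T1}(ii). For the lower bound, take $\theta=\min(\rho_0,\frac13)/m_t$. By (\ref{var}), $\nu(t)\geq\theta-\frac12\theta^2\E M_t^2\geq\theta/2$.

\section{The ageing regime}

Let $d>\eta$. We show that $g(u)$ may be replaced by $\kappa u$ on large scales, as in the scaling limit of the voter model \cite{CDP}.

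\subsection{The effective reaction rate}

\begin{lemma}\label{mix}
For each $\eps>0$, there are $T,N<\infty$ and a summable kernel $K$ with $|\sum_yK(y)-\kappa|\leq C\eps$ such that, for all $u_0$ and $\tau\geq0$,
\[
\sum_x\E\Bigl|\E\bigl[g(u_{\tau+T}(x))\big|\F_\tau\bigr]-\sum_yK(y)u_\tau(x+y)\Bigr|
\leq C\bigl(\eps M_0+e^{-c\tau}V_0+NM_0^2\,p_{2\tau}(0)\bigr).
\]
\end{lemma}

\begin{proof}
By (\ref{g}) and (\ref{kappa}), it suffices to treat $uv^j$ for $1\leq j\leq k+1$, with $\pi_j$ in place of $\kappa$. We use (\ref{dual2}) with $\xi_0=j\delta_{X_0}$. Let $\sigma$ be the first time at which $\xi_t(X_t)\geq J$. Choose $J$ so large that $J^{\gamma-1}\leq\eps$ and $|\PP(\sigma=\infty)-\pi_j|\leq\eps$.

Two facts hold almost surely on $\{\sigma=\infty\}$.

First, for each $y$, the site $X_t+y$ is eventually empty. Indeed, whenever it is occupied, monotonicity gives $\sigma\leq t+1$ a conditional probability of at least $c(y,J)>0$. But on $\{\sigma=\infty\}$, the conditional probability of $\sigma<\infty$ tends to zero by L\'evy's zero-one law.

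Second, the total number $|\xi_t|$ stays bounded. Its drift is $2\alpha\,\xi_t(X_t)$, so
\[
|\xi_t|\exp\Bigl(-2\alpha\int_0^t{\bf1}_{\{\xi_{t'}(X_{t'})>0\}}\D t'\Bigr)
\]
is a non-negative supermartingale. The integral converges by the first fact.

Choose $N$ with $\PP(\sigma=\infty,\,\sup_t|\xi_t|>N)\leq\eps$. By transience, we can then choose $L$ with $N\int_0^\infty p_{2t}(y)\D t\leq\eps$ for $|y|>L$. Define the event
\[
\Omega=\bigl\{\sigma>T,\ |\xi_T|\leq N,\ \xi_T(X_T+y)=0\text{ for all }|y|\leq L\bigr\}.
\]
For large $T$, we have $\PP(\{\sigma>T\}\setminus\Omega)\leq2\eps$ and $|\PP(\Omega)-\pi_j|\leq3\eps$. Put $K(y)=\PP(\Omega,\,X_T-X_0=y)$.

Apply (\ref{dual2}) over the time $T$, with initial value $u_\tau$ and $X_0=x$. Split the right side into three parts and sum over $x$.
\begin{enumerate}
\item On $\{\sigma\leq T\}$, use the strong Markov property at $\sigma$ and read (\ref{dual2}) backwards. Since $uv^J\leq J^{\gamma-1}u^\gamma$, Lemma~\ref{dust} bounds this part by $C\eps V_\tau$.
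\item The event $\{\sigma>T\}\setminus\Omega$ contributes at most $2\eps M_\tau$.
\item On $\Omega$, replacing $v_\tau^{\xi_T}$ by one produces the term with $K$. Since $1-v^\xi\leq\sum_y\xi(y)u(y)$, the mean error is at most $N\sup_{|y|>L}\E\sum_xu_\tau(x)u_\tau(x+y)$. By (\ref{two}), this is at most $NM_0^2p_{2\tau}(0)+2\alpha\eps M_0$.
\end{enumerate}
Taking expectations and using Lemma~\ref{dust} for $\E V_\tau$ completes the proof.
\end{proof}

Write $\langle\phi,u\rangle=\sum_x\phi(x)u(x)$ and
\[
\Lambda=M_0+M_0^2/s+s^{-d/\eta}V_0 .
\]
All error terms below are uniform in $u_0$ as $s\to\infty$.

\begin{lemma}\label{repl}
Fix $\delta>0$ and let $\delta s\leq\tau\leq s/\delta$. Let $0\leq\phi\leq1$ depend on $s$ in such a way that $\|\phi(\cdot+y)-\phi\|_\infty\to0$ for each $y$. Let $Z_\tau=F(M_\tau/s,\langle\phi,u_\tau\rangle/s)$, with $F$ bounded and Lipschitz on $\{0\leq x_2\leq x_1\}$, uniformly in $s$. Then, for $\chi=1$ and for $\chi=\phi$,
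\[
\E\bigl[Z_\tau\,\langle\chi,g(u_\tau)-\kappa u_\tau\rangle\bigr]=o(\Lambda).
\]
\end{lemma}

\begin{proof}
Fix $\eps$ and take $T,N,K$ from Lemma~\ref{mix}. We have $\E M_\tau^2\leq Cs\Lambda$, and
\[
\E(Z_\tau-Z_{\tau-T})^2\leq Cs^{-2}\bigl(TM_0+\|p_T*\phi-\phi\|_\infty^2\,s\Lambda\bigr)=o(\Lambda/s).
\]
So replacing $Z_\tau$ by $Z_{\tau-T}$ costs $o(\Lambda)$.

Now condition on $\F_{\tau-T}$. The error from Lemma~\ref{mix} is at most $C\eps M_0+o(\Lambda)$, because $p_{2(\tau-T)}(0)=o(1/s)$. The function $\sum_yK(y)\chi(\cdot-y)-\kappa\,p_T*\chi$ is bounded by $C\eps+o(1)$, so the remaining term obeys the same estimate. Finally, let $\eps\to0$.
\end{proof}

\subsection{The occupied fraction}

Fix $\Theta>0$ and put $\theta_\tau=\Theta/(s+\kappa\Theta(s-\tau))$, so that $\theta'=\kappa\theta^2$. It\^o's formula gives
\[
\partial_\tau\E\,e^{-\theta_\tau M_\tau}=\theta_\tau^2\,\E\bigl[e^{-\theta_\tau M_\tau}(G_\tau-\kappa M_\tau)\bigr].
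\]
The right side is always $O(M_0/s^2)$. For $\tau\geq\delta s$, it is $o(\Lambda/s^2)$ by Lemma~\ref{repl}. Integrating over $[0,s]$ and letting $\delta\to0$,
\begin{equation}\label{feller}
\E\,e^{-\Theta M_s/s}=\exp\Bigl(-\frac{\Theta M_0}{(1+\kappa\Theta)s}\Bigr)+o(\Lambda/s).
\end{equation}
Take $u_0=\delta_0$. Lemma~\ref{apriori} then shows that $\Theta/(1+\kappa\Theta)\leq C$ for every $\Theta$. Hence $\kappa>0$.

We claim that $\Theta/s$ can be raised all the way to $\rho_0$:
\begin{equation}\label{down}
\E\,e^{-\rho_0M_s}=e^{-M_0/(\kappa s)}+o(\Lambda/s).
\end{equation}
The upper bound follows from (\ref{feller}) by monotonicity, on letting $\Theta\to\infty$. For the lower bound, apply Lemma~\ref{apriori} from time $s'=(1-\delta)s$:
\begin{align*}
\E\bigl[1-e^{-\rho_0M_s}\bigr]&\leq\E\min\bigl(1,CM_{s'}/(\delta s)\bigr)+o(\Lambda/s)\\
&\leq(1+\delta)\,\E\bigl[1-e^{-\Theta M_{s'}/s'}\bigr]+o(\Lambda/s).
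\end{align*}
The second line holds for large $\Theta$ by concavity. By (\ref{feller}), it is at most $1-e^{-M_0/(\kappa s)}+C\delta M_0/s+o(\Lambda/s)$. Letting $\delta\to0$ proves (\ref{down}).

With $u_0=\delta_0$, eq.~(\ref{down}) gives $s\,\nu(s)\to1/\kappa$. With $u_0=\frac12\delta_0$, it gives $s\,\E[2(1-2^{-n_s(0)})]\to1/\kappa$. The difference of these two averages is at least $\frac12\PP(n_s(0)\geq2)$. This proves Theorem~\ref{T2}(i).

\subsection{The response function}

Let $u_0=\delta_0$, $\bar t=t-s$ and $\phi_\tau=p_{\bar t-\tau}(r-\cdot)$. Then $\Phi_\tau=\langle\phi_\tau,u_\tau\rangle$ is a martingale from $p_{\bar t}(r)$ to $u_{\bar t}(r)$, and
\[
\D[\Phi,M]_\tau=2\langle\phi_\tau,g(u_\tau)\rangle\,\D\tau\leq2\alpha\Phi_\tau\,\D\tau .
\]
It\^o's formula therefore gives $\E[u_{\bar t}(r)M_{\bar t}^j]\leq Cs^jp_{\bar t}(r)$ for $j=1,2$. Also $\E[u_{\bar t}(r)V_{\bar t}]\leq C$, by Lemma~\ref{dust}. Conditioning (\ref{obs}) on $\F_{\bar t}$ and inserting (\ref{down}), we get
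\[
R(t,s;r)=\E\bigl[u_{\bar t}(r)\,e^{-M_{\bar t}/(\kappa s)}\bigr]+o(s^{-d/\eta}).
\]

The expectation equals $\psi(\bar t)$, where $\psi(\tau)=\E[\Phi_\tau e^{-\theta_\tau M_\tau}]$ and now $\theta_\tau=1/(\kappa(t-\tau))$. Again $\theta'=\kappa\theta^2$, and It\^o's formula gives
\[
\psi'+\frac{2\psi}{t-\tau}=\E\Bigl[e^{-\theta M}\Bigl(\theta^2\Phi\,(G-\kappa M)-2\theta\,\langle\phi_\tau,g(u)-\kappa u\rangle\Bigr)\Bigr].
\]
Since $\theta Me^{-\theta M}\leq1$, the right side is always $O(s^{-1-d/\eta})$.

For $\delta s\leq\tau\leq\bar t-\delta s$, apply Lemma~\ref{repl} to both terms, with $\phi=\phi_\tau/p_{\bar t-\tau}(0)$. Its hypothesis holds uniformly in $r$, because the Fourier integral gives $\|p_t(\cdot+y)-p_t\|_\infty=O(t^{-(d+1)/\eta})$. On this interval, the right side is thus $o(s^{-1-d/\eta})$.

We integrate from $\psi(0)=p_{\bar t}(r)e^{-1/(\kappa t)}$ and let $\delta\to0$. The result is $\psi(\bar t)=(s/t)^2p_{\bar t}(r)+o(s^{-d/\eta})$, which proves Theorem~\ref{T3}.

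\section{Conclusions}

For the critical pair-contact process with L\'evy or diffusive transport, we have established the following.
\begin{enumerate}
\item The condensation transition is the disorder transition $\alpha_*$ of a directed polymer. The point $\alpha_C$ marks the divergence of the variance, which in general occurs earlier.
\item In the whole condensed phase, the occupied fraction follows the laws of pair coagulation. The amplitude is universal for $d\leq\eta$, and is given by (\ref{kappa}) for $d>\eta$.
\item For $d>\eta$, dynamical scaling holds in the condensed phase, with the exact response (\ref{main}) and $\lambda_R=d+2\eta$.
\end{enumerate}
Some questions remain. We have not decided whether $\alpha_*>\alpha_C$ for L\'evy flights with $\eta<d\leq2\eta$, and if the two coincide, that single point is not covered. The two-time correlator of the occupancy is not derived here, nor is the response for $d\leq\eta$. Our proofs also use monotonicity, which fails if $2A\to A$ is replaced by $2A\to\emptyset$.

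\appendix
\section{Proof of Lemma~\ref{poly}}

We follow the strategy of \cite{JL}, with a functional of the type introduced by Carmona and Hu \cite{CH}. Let $\Q$ be the law of the noise when an independent walker $X$ adds the drift $\sqrt{2\alpha}$ to $B(X_t)$. On $\F_t$, its density is $W_t$. For any event $\mathcal A\in\F_t$, the H\"older and Jensen inequalities give
\begin{equation}\label{A1}
\E W_t^\gamma\leq\PP(\mathcal A)^{1-\gamma}+\Q(\mathcal A^c)^\gamma .
\end{equation}
Since $\E w_t(x)^\gamma\leq\min(p_t(x)^\gamma,\E W_t^\gamma)$, eq.~(\ref{pg}) gives
\begin{equation}\label{A2}
\E\sum_xw_t(x)^\gamma\leq C(1+t)\,(\E W_t^\gamma)^{1-\gamma_0/\gamma},
\end{equation}
with $C$ independent of $\alpha$. In the next three steps, we assume only that $\alpha>\alpha_C$ and $W_t\to0$, and we deduce (\ref{frac}).

\medskip\noindent{\em Localisation.} Put $\hat w=w/W$ and $I=\|\hat w\|_2^2$. Under $\Q$, the processes $\D\tilde B=\D B-\sqrt{2\alpha}\,\hat w\,\D t$ are independent Brownian motions, and
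\begin{align*}
\D\hat w(x)&=\Delta\hat w(x)\,\D t+\sqrt{2\alpha}\,\hat w(x)\bigl(\D\tilde B(x)-\langle\hat w,\D\tilde B\rangle\bigr),\\
\D\ln W&=\sqrt{2\alpha}\,\langle\hat w,\D\tilde B\rangle+\alpha I\,\D t .
\end{align*}
As $W_t\to0$ under $\PP$, we have $W_t\to\infty$ under $\Q$. This forces $\int_0^\infty I\,\D t=\infty$.

Let $H=\int_0^\infty e^{-\eps t}p_{2t}\,\D t$, with $\eps$ so small that $2\alpha H(0)>1$. This is possible because $\alpha>\alpha_C$. The functional $J=\langle\hat w,H*\hat w\rangle$ lies in $[0,H(0)]$. Since $2\Delta H=\eps H-\delta_0$, its drift is
\[
\eps J-I+2\alpha\bigl(H(0)I-2\langle\hat w^2,H*\hat w\rangle+IJ\bigr)\geq I\bigl(2\alpha H(0)-1-4\alpha\|\hat w\|_\infty/\eps\bigr).
\]
For some $\delta\in(0,1)$, this is at least $cI$ while $\|\hat w\|_\infty\leq\delta$. By optional stopping, $\|\hat w_t\|_\infty\geq\delta$ at arbitrarily large times, $\Q$-almost surely.

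\medskip\noindent{\em Large values.} Given $A>1$, let $\sigma$ be the first time at which $\|w_t\|_\infty\geq\max(A,\delta W_t)$. It is finite under $\Q$, so $\Q(\sigma\leq T)\geq\frac12$ for some $T\geq1$. The variable $Z=\|w_\sigma\|_\infty{\bf1}_{\{\sigma\leq T\}}$ is either zero or at least $A$, and $\E Z\geq\delta/2$.

Restart the polymer at a maximising site, and repeat this until $j$ trials have been made. If all succeed, then $W$ is at least the product of $j$ independent copies of $Z$ at a stopping time not later than $jT$. The event $\mathcal E=\{\max_{t\leq jT}W_t\geq A^j\}$ therefore satisfies
\[
\Q(\mathcal E)\geq(\delta/2)^j,\qquad\PP(\mathcal E)\leq A^{-j},
\]
the second bound being Doob's inequality.

\medskip\noindent{\em Decay.} Put $N=\lceil(4/\delta)^j\rceil$ and $t=NjT$. Let $\mathcal A$ be the event that $\mathcal E$ occurs for the polymer started from some point $(ijT,x)$ with $0\leq i<N$ and $|x|\leq L$. Under $\Q$, the $N$ successive blocks of noise seen from $(ijT,X_{ijT})$ are independent, each with law $\Q$. Hence
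\[
\PP(\mathcal A)\leq CNL^dA^{-j},\qquad\Q(\mathcal A^c)\leq e^{-2^j}+CNt\,L^{-\eta/2}.
\]
Note that $\ln t\simeq j\ln(4/\delta)$ as $j\to\infty$, whatever the value of $A$. Given any power $K$, take $L=t^{2(K+3)/\eta}$ and then $A$ large. Both probabilities are then below $t^{-K}$ for large $j$. For $K$ large enough, (\ref{A1}) and (\ref{A2}) give (\ref{frac}).

\medskip\noindent{\em The threshold.} By subadditivity, (\ref{frac}) implies $\E W_{jT}^\gamma\to0$. It also persists under small changes of $\alpha$, by dominated convergence. If $\alpha_*>\alpha_C$, then $W_t\to0$ at $\alpha_*$ would thus imply the same slightly below $\alpha_*$, which is impossible. So $\theta:=\E W_\infty>0$ at $\alpha_*$. Restarting at time $t$ and using Fatou's lemma gives $\E[W_\infty|\F_t]\geq\theta W_t$, with equality because the means agree. Letting $t\to\infty$ yields $\theta=1$, which is uniform integrability.

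Finally, take $t=1$ and $\mathcal A=\{\max_{|x|\leq L}B_1(x)\geq\alpha^{1/4}\}$ in (\ref{A1}). If the walker stays within distance $L$ of the origin, one of these $B_1(x)$ is shifted by at least $\sqrt{2\alpha}/(2L+1)^d$. Letting $\alpha\to\infty$ and then $L\to\infty$ shows that $\E W_1^\gamma\to0$. By (\ref{A2}), condition (\ref{frac}) holds for large $\alpha$, so $\alpha_*<\infty$.\qed

\section{The case $d\leq\eta$}

We prove Theorem~\ref{T2}(ii). Let $u_0=\delta_0$. Let $A_t$ be the set of coalescing walkers started from independently occupied sites of density $\theta$, and let $\nu_\theta(t)$ be its density. Thus $\nu_{\rm c}=\nu_{\theta_0}$ with $\theta_0=1-e^{-\rho_0}$, and $|\nu_\theta'(t)|=\sum_yp(y)\PP(0,y\in A_t)$.

The function $v^A=\prod_{x\in A}v(x)$ is linear in each variable, so the noise in (\ref{sde}) does not contribute to its drift. On $v^A$, the generator of (\ref{sde}) minus that of the walkers equals
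\[
-\sum_{x,y\in A}p(x-y)\,u(y)\,v^{A\setminus\{x\}},
\]
and $v^{A\setminus\{x\}}\leq v(y)$ in each term. Put $U_\tau=\langle u_\tau,v_\tau\rangle$. Differentiating $\E\,v_\tau^{A_{t-\tau}}$ gives
\begin{equation}\label{B1}
0\leq\E\Bigl[1-\prod_x\bigl(1-\theta u_t(x)\bigr)\Bigr]-\nu_\theta(t)\leq\int_0^t|\nu_\theta'(t-\tau)|\,\E U_\tau\,\D\tau .
\end{equation}
Since $e^{-\rho_0u}\leq1-\theta_0u$, the left inequality shows that $\nu_{\rm c}\leq\nu$.

For the converse, note that $uv\leq g(u)/(\mu k\eps)+\eps^{1-\gamma}u^\gamma$. By (\ref{var}), $\int_0^t\E G_\tau\,\D\tau\leq m_t=o(t)$. With Lemma~\ref{dust}, this gives $\int_0^t\E U_\tau\,\D\tau=o(t)$.

Fix a small $\delta$ and let $(1-2\delta)t\leq t'\leq(1-\delta)t$. As in section~5.2, Lemma~\ref{apriori} gives
\[
\nu(t)\leq(1+\delta)\,\E\bigl[1-e^{-\theta M_{t'}}\bigr]+o(1/m_t),\qquad\theta=\Theta/m_t,
\]
for a large fixed $\Theta$. Use $e^{-\theta u}\geq1-\theta u$, apply (\ref{B1}) at time $t'$, and average over $t'$. Since $\int_0^\infty|\nu_\theta'|\leq\theta$, the averaged error is at most $\theta(\delta t)^{-1}\int_0^t\E U_\tau\,\D\tau=o(1/m_t)$. As $\theta\leq\theta_0$ for large $t$,
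\begin{equation}\label{B2}
\nu(t)\leq(1+\delta)\,\nu_{\rm c}\bigl((1-2\delta)t\bigr)+o(1/m_t).
\end{equation}

It remains to remove the time shift. For walkers started from the full lattice, the occupations of two distinct sites are negatively correlated \cite[Lemma~1]{Arr}. By monotonicity, $\PP(0,y\in A_t)\leq\nu_1(t)^2$ for every $\theta$. Also $\nu_1\leq\nu_{\rm c}/\theta_0\leq C/m_t$, since each walker of the full system has at least one ancestor.

Two walkers which meet by time $S$ spend a mean time of at least $\Gamma_S$ together before time $2S$. Their meeting probability, summed over the initial separation, is therefore at most $2m_S$. Every lost walker belongs to a pair which has met, so
\[
\nu_{\rm c}\bigl((1-2\delta)t\bigr)-\nu_{\rm c}(t)\leq C\,m_{2\delta t}/m_t^2 .
\]
Now $m_{2\delta t}/m_t\to(2\delta)^{d/\eta}$. Letting $\delta\to0$ in (\ref{B2}) gives $\nu-\nu_{\rm c}=o(1/m_t)$. Since $\nu\geq c/m_t$, the claim follows.\qed

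\end{document}
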